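\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\tower}{\mathrm{tower}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\word}{\mathbf{w}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\rk}[2]{|#1\rangle\langle#2|}

\title{Optimal codings of Mallows colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper colouring of $\bZ$ that is computed equivariantly from independent labels cannot have a bounded coding radius. Holroyd, Schramm, and Wilson proved that the best possible tail for this radius is the reciprocal of a tower function. For colourings that are also finitely dependent, the known upper bound is exponential. We close this gap: whenever $qk>2(k+1)$, the $k$-dependent Mallows $q$-colouring of Holroyd, Hutchcroft, and Levy has a coding with tower tails. This covers a $1$-dependent $5$-colouring, a $2$-dependent $4$-colouring, and a $3$-dependent $3$-colouring.

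The proof conditions a Mallows tree on its colours and decomposes it along its spine. It yields an exact local description of the colouring: place independent \textit{tiles} on any sufficiently separated set of sites, then fill each gap by looking only at the two adjacent tiles. We deduce tower tails for finitely dependent colourings of bounded degree graphs and of $\bZ^d$, and for shifts of finite type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Much of what is known about Mallows permutations~\cite{Mal57} rests on regeneration: a long permutation breaks into independent finite pieces~\cite{BB17,GO12,PT19}. Their binary search trees, called \textit{Mallows trees}, have a similar structure~\cite{ABC21,EGW12}. Corsini~\cite{Cor23} used it to show that building the tree commutes with taking a local limit, the limit being an infinite spine which carries independent finite Mallows trees. In this article we apply that idea to a Mallows tree conditioned on a colouring of its nodes, in order to settle a problem on finitely dependent processes.

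The obvious finitely dependent processes are the \textit{block factors}, which apply a rule of bounded range to independent and identically distributed (iid) labels. No proper colouring of $\bZ$ is a block factor, and yet Holroyd and Liggett~\cite{HL16} constructed stationary finitely dependent proper colourings. How close to a block factor can such a colouring be? The natural measure is the tail of the \textit{coding radius}, the distance up to which labels must be read to find the colour of a site.

Holroyd~\cite{Hol17} obtained a power law tail and asked whether a finite mean is possible. Spinka~\cite{Spi20} obtained a tail $O(1/r)$ for general finitely dependent processes on $\bZ$. Holroyd, Hutchcroft, and Levy~\cite{HHL20} answered Holroyd's question by introducing the \textit{Mallows colourings}, which they coded with exponential tails. Later work gave exponential tails for isometry-invariant colourings of $\bZ^d$~\cite{Hol23}, and constructions on all bounded degree graphs~\cite{Akb24,Tim24}. In the other direction, Holroyd, Schramm, and Wilson~\cite{HSW17} proved that the tail is always at least the reciprocal of a tower function, and that this is attained if finite dependence is not required. To our knowledge, the whole range between exponential and tower decay has remained open for finitely dependent colourings.

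\medskip

We show that the lower bound is sharp, and that the Mallows colourings themselves attain it (Theorem~\ref{thm:main}). The same decay is then obtained on bounded degree graphs (Theorem~\ref{thm:graphs}), and on lattices and shifts of finite type (Theorem~\ref{thm:lattices}).

A coding that waits for the next point of the spine cannot achieve this, because the gaps of the spine are geometric. We use the spine in two other ways. First, conditioning the tree on an arbitrary proper word preserves the existence of a local limit, which makes the colouring forget its past uniformly. Second, the nested spines of the subtrees give transfer operators whose long products are of trace class. Together, these facts let us cut the colouring at \textit{prescribed} sites, with no probability of failure (Theorem~\ref{thm:tiles}). It then only remains to choose those sites, and this can be done with tower tails.

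\subsection{Main results}\label{sec:main}

Write $[q]=\{1,\ldots,q\}$. A word is \textit{proper} if no two consecutive letters are equal, and a \textit{$q$-colouring} of $\bZ$ is a random proper element of $[q]^\bZ$. A process is \textit{$k$-dependent} if its restrictions to any two sets at distance more than $k$ are independent, and \textit{finitely dependent} if this holds for some $k$.

A \textit{coding} of a process $X$ consists of an iid sequence $U=(U_i)_{i\in\bZ}$ and a measurable map $F$, commuting with translations, such that $F(U)$ is distributed as $X$. Its \textit{coding radius} $R$ is the least $r$ such that the values of $U_{-r},\ldots,U_r$ determine $F(U)_0$. Let $\tower(r)=1$ for $0\leq r<1$ and $\tower(r)=\exp(\tower(r-1))$ for $r\geq1$. A coding has \textit{tower tails} if, for some $c>0$,
\begin{align*}
    \prob(R>r)\leq\frac{1}{\tower(cr)}\qquad\text{for all }r\geq0\,.
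\end{align*}

\medskip

Call a pair of positive integers $(k,q)$ \textit{admissible} if $qk>2(k+1)$. These are the pairs with $q\geq3$ other than $(1,3)$, $(1,4)$, and $(2,3)$. For such a pair, let $t$ be the unique solution in $(0,1)$ of
\begin{align}\label{eq:tuning}
    qt(1-t^k)=(1+t)(1-t^{k+1})\,.
\end{align}
As in~\cite{HHL20}, $q$ counts the colours and $t$ is the Mallows parameter.

Let $\sigma$ be a permutation of $[n]$ drawn with probability proportional to $t^{\inv(\sigma)}$, where $\inv$ counts inversions, and let the sites of $[n]$ arrive in the order $\sigma(1),\ldots,\sigma(n)$. Two sites are \textit{linked} if every site between them arrives after both. In particular, consecutive sites are linked. The order \textit{fits} a word $x=x_1\cdots x_n$ if linked sites always have different letters. Define
\begin{align}\label{eq:def P}
    M(x):=\prob(\sigma\text{ fits }x)\qquad\text{and}\qquad P(x):=\frac{M(x)}{\sum_{y\in[q]^n}M(y)}\,.
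\end{align}
By~\cite{HHL20}, the numbers $P(x)$ are the cylinder probabilities of a stationary $k$-dependent $q$-colouring, which we call the \textit{$(k,q)$-Mallows colouring}. For $k=1$, it is the symmetric colouring of~\cite{HL15}.

\begin{thm}[Optimal coding of Mallows colourings]\label{thm:main}
    For every admissible pair $(k,q)$, the $(k,q)$-Mallows colouring has a coding with tower tails.
\end{thm}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:coding}. It is optimal up to the value of $c$, since every coding of every $q$-colouring satisfies $\prob(R>r)\geq1/\tower(Cr)$ for large $r$ (see Theorem~\ref{thm:hsw}). It follows from a new description of the law of the colouring.

\begin{thm}[Tile representation of Mallows colourings]\label{thm:tiles}
    Let $(k,q)$ be admissible. There exist an integer $L$, a probability measure $\nu$ on a countable set $\cT$ of tiles, a word $\word(\tau)\in[q]^L$ for each $\tau\in\cT$, and a probability measure $K_n(\tau,\tau';\cdot)$ on $[q]^n$ for each $n\geq k$ and $\tau,\tau'\in\cT$, with the following property.

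    Let $(d_j)_{j\in\bZ}$ be any integers such that $n_j:=d_{j+1}-d_j-L\geq k$ for all $j$. Draw iid tiles $(\tau_j)_{j\in\bZ}$ from $\nu$, and write $\word(\tau_j)$ on the sites $d_j,\ldots,d_j+L-1$. Given the tiles, fill the gaps independently, drawing the word between $\word(\tau_j)$ and $\word(\tau_{j+1})$ from $K_{n_j}(\tau_j,\tau_{j+1};\cdot)$. Then the resulting sequence is the $(k,q)$-Mallows colouring.
\end{thm}

Theorem~\ref{thm:tiles} is proved in Section~\ref{sec:tiles}. Note that the law of the output does not depend on $(d_j)$. Taking $d_j=jN$ shows that, for every $N\geq L+k$, the sequence of consecutive blocks of length $N$ of the colouring \textit{is} a block factor. Thus the only obstruction to the colouring being a block factor is the need to decide where the blocks start.

\medskip

We end with two extensions. Codings on a graph are defined as above, with labels on the vertices, the graph distance, and a tail bound that is uniform over the vertices.

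\begin{thm}[Colourings of bounded degree graphs]\label{thm:graphs}
    Every countable graph of maximum degree at most $\Delta$ has a $2$-dependent proper colouring with $5^{\Delta^2}$ colours, and a finitely dependent proper colouring with $\Delta+1$ colours. Both have codings with tower tails that commute with all automorphisms. The constant in the tail and the range of dependence depend only on $\Delta$.
\end{thm}

A \textit{shift of finite type} is the set of sequences in $[q]^\bZ$ all of whose windows of a given length $m$ belong to a given set $\mathcal{W}\subseteq[q]^m$. It is \textit{non-lattice} if, for some $w\in\mathcal{W}$, the possible distances between two occurrences of $w$ have greatest common divisor $1$.

\begin{thm}[Lattices and shifts of finite type]\label{thm:lattices}
    Each of the following exists and has a translation-equivariant coding with tower tails:
    \begin{enumerate}
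        \item a $1$-dependent proper $5^d$-colouring of $\bZ^d$, for every $d\geq2$;
        \item a finitely dependent proper $4$-colouring of $\bZ^d$, for every $d\geq2$;
        \item a finitely dependent process supported on any given non-lattice shift of finite type on $\bZ$.
    \end{enumerate}
\end{thm}

These two theorems are proved in Section~\ref{sec:other}. The second one upgrades the exponential tails of~\cite[Corollaries~5 and~6]{HHL20}.

\section{Notations and background work}\label{sec:notations}

We fix an admissible pair $(k,q)$ and the corresponding $t$. The letter $C$ denotes finite constants which may change from line to line. We write $|x|$ for the length of a word $x$ and $xy$ for a concatenation. The empty word is proper, and both $M$ and $P$ give it the value $1$.

\subsection{Mallows colourings}\label{sec:colourings}

The only result on Mallows colourings that we quote is the following.

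\begin{thm}[Holroyd, Hutchcroft, and Levy {\cite[Theorem~1 and Section~3]{HHL20}}]\label{thm:hhl}
    There is a stationary $k$-dependent process $X$ such that $\prob(X_1\cdots X_n=x)=P(x)$ for all $n\geq1$ and $x\in[q]^n$.
\end{thm}

In particular, for all words $u,w,v$ and all $n\geq k$,
\begin{align}\label{eq:dependence}
    P(uwv)\leq P(w)\qquad\text{and}\qquad\sum_{y\in[q]^n}P(uyv)=P(u)P(v)\,.
\end{align}
We also need the normalization in~\eqref{eq:def P}, whose computation we recall from~\cite{HHL20}.

\begin{lemma}\label{lem:normalization}
    For $x\in[q]^n$ we have $P(x)=\beta^n\phi(n)M(x)$, where
    \begin{align*}
        \beta=\frac{1}{q-1-t}\qquad\text{and}\qquad\phi(n)=\prod_{j=1}^k\frac{1-t^j}{1-t^{n+j}}\,.
    \end{align*}
    The sequence $\phi(n)$ decreases from $1$ to a positive limit.
\end{lemma}

\begin{proof}
    Let $[n]_t=(1-t^n)/(1-t)$, and let $S_n$ be the sum of $t^{\inv(\sigma)}$ over the pairs $(\sigma,x)$ of size $n$ such that $\sigma$ fits $x$. An order fits $x$ exactly when, at all times, the letters of the sites already present form a proper word. If the last site to arrive is $i$, removing it deletes $n-i$ inversions and leaves a fitting pair of size $n-1$. Conversely, its letter can be chosen in $q-2+\mathbf{1}_{\{i=1\}}+\mathbf{1}_{\{i=n\}}$ ways. Therefore
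    \begin{align*}
        \frac{S_n}{S_{n-1}}=(q-2)[n]_t+1+t^{n-1}=\frac{(q-1-t)-t^{n-1}(qt-1-t)}{1-t}=\frac{[n+k]_t}{\beta}\,,
    \end{align*}
    since~\eqref{eq:tuning} can be written as $qt-1-t=t^{k+1}(q-1-t)$. The denominator in~\eqref{eq:def P} is $S_n/([1]_t\cdots[n]_t)$, and the formula follows.
\end{proof}

\subsection{Mallows trees and levels}\label{sec:levels}

The \textit{binary search tree} of an arrival order has the first site as its root. Its left and right subtrees are built in the same way from the sites to the left and to the right of the root. Two sites are linked exactly when every site between them is a descendant of both, so the links are a function of the tree.

Let $(H_i)_{i\in\bZ}$ be iid \textit{levels} with $\prob(H_i=m)=(1-t)t^m$ for $m\geq0$. On a finite interval, let the sites arrive by increasing level, and from left to right within a level. The next lemma is a form of the $q$-hook length formulas of Bj\"orner and Wachs~\cite{BW89}.

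\begin{lemma}\label{lem:levels}
    The binary search tree given by $H_1,\ldots,H_n$ has the same law as that of a Mallows permutation of $[n]$ with parameter $t$.
\end{lemma}

\begin{proof}
    For a Mallows permutation, the root is $j$ with probability proportional to $t^{j-1}$. Given the root, the two subtrees are independent Mallows trees, because the remaining inversions split into those inside each side and those determined by how the two sides are interleaved.

    For the levels, the root is $j$ and has level $m$ exactly when $H_j=m$, $H_i>m$ for $i<j$, and $H_i\geq m$ for $i>j$. This has probability $(1-t)t^{mn}t^{j-1}$. Given this event, the levels on the two sides are independent, and are shifted iid geometric variables. The two trees thus satisfy the same recursion.
\end{proof}

From now on we compute $M$ using the levels. Two sites $i<j$ are then linked if and only if
\begin{align}\label{eq:link}
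    H_l\geq H_i\quad\text{and}\quad H_l>H_j\qquad\text{for all }i<l<j\,.
\end{align}
The sites of level $0$ form the \textit{spine}. By~\eqref{eq:link}, no link passes over a site of the spine. On $\bZ$, the gaps of the spine carry independent Mallows trees of geometric sizes, with a size bias at the origin. This is the redwood Mallows tree of~\cite[Theorem~1.2]{Cor23}. A reweighted version of this structure appears as the bubble decomposition in~\cite{HHL20}.

\subsection{Codings with tower tails}\label{sec:tower}

A \textit{block map} is an equivariant map whose output at a site depends only on the input within a bounded distance. By a union bound, applying a block map to finitely many codings with tower tails gives a coding with tower tails. A colouring of $\bZ^d$ has \textit{range $m$} if distinct sites at distance at most $m$ have different colours.

\begin{thm}[Holroyd, Schramm, and Wilson~\cite{HSW17}]\label{thm:hsw}
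    The following statements hold.
    \begin{enumerate}
        \item Some $3$-colouring of $\bZ$ has a coding with tower tails.
        \item Every coding of a proper colouring of $\bZ^d$ with finitely many colours satisfies $\prob(R>r)\geq1/\tower(Cr)$ for some $C$ and all large $r$.
        \item Consider either the set of proper $4$-colourings of $\bZ^d$ or a non-lattice shift of finite type on $\bZ$. There is an $m$ such that, for every $Q$, some block map sends $Q$-colourings of range $m$ into this set.
    \end{enumerate}
\end{thm}

Part (3) is stated in the form used in~\cite[Section~8]{HL16}, from which we also take the next construction.

\begin{lemma}\label{lem:range}
    Suppose that a colouring $X$ of $\bZ$ has a coding with tower tails. Then, for all $d,m\geq1$, so does some colouring $Y$ of $\bZ^d$ of range $m$ with finitely many colours. If $X$ is $1$-dependent, then $Y$ is $m$-dependent.
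\end{lemma}

\begin{proof}
    Let $F$ be the coding map. Choose one vector $v$ from each pair $\pm v$ in $\bZ^d$ with $0<\|v\|_1\leq m$, and let $U^v$ be independent iid fields. Set $Y^v_i=F((U^v_{i+jv})_{j\in\bZ})_0$ and $Y_i=(Y_i^v)_v$. Each line $i+v\bZ$ carries an independent copy of $X$, so $Y$ has range $m$. Its coding radius is at most $m$ times the largest of finitely many coding radii of $F$. Finally, two sets at distance more than $m$ never contain two consecutive sites of a line, one in each set, which gives the last claim.
\end{proof}

\subsection{Compact operators}\label{sec:operators}

Hilbert spaces are real and separable. We write $\rk{f}{g}$ for the operator $h\mapsto\ip{g}{h}f$, and $\|A\|$ for the operator norm. For a compact operator $A$ and an integer $p\geq1$, $\|A\|_p$ is the $\ell^p$ norm of its singular values. We say that $A$ is \textit{of class $p$} if $\|A\|_p<\infty$, and \textit{of trace class} if it is of class $1$.

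We use the following standard facts~\cite{Sim05}. Operators of class $p$ form a Banach space in which finite rank operators are dense, and $\|BAB'\|_p\leq\|B\|\,\|A\|_p\,\|B'\|$. A tensor product of two operators of class $p$ is of class $p$, and a product of $p$ operators of class $p$ is of trace class.

\section{The coding with tower tails}\label{sec:proof}

We prove Theorem~\ref{thm:tiles} first. Sections~\ref{sec:spine} to~\ref{sec:transfer} extract three properties of $P$ from the Mallows tree, and Section~\ref{sec:tiles} combines them with finite dependence.

\subsection{The spine of a coloured Mallows tree}\label{sec:spine}

Let $x$ be a proper word on any alphabet, indexed by an interval of $\bZ$. Let $\cE(i,j)$ be the event that linked sites of $\{i,\ldots,j\}$ always have different letters. For $i\leq j$, define
\begin{align*}
    M(i,j)&:=\prob\big(\cE(i,j)\big)=M(x_i\cdots x_j)\,,\\
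    W(i,j)&:=\prob\big(\cE(i,j)\bigm|H_i=0\big)\,,\\
    Z(i,j)&:=\prob\big(\cE(i,j),\,H_j=0\bigm|H_i=0\big)\,,
\end{align*}
and set $M(i+1,i)=1$. For $i<j$, the weight of a single gap of the spine is
\begin{align*}
    \gamma(i,j):=\prob\big(\cE(i,j),\,H_j=0,\,H_l>0\text{ for }i<l<j\bigm|H_i=0\big)\,.
\end{align*}
Each of these quantities depends only on $x_i\cdots x_j$.

Since no link passes over the spine, $Z(i,j)$ is the sum of $\prod_l\gamma(j_{l-1},j_l)$ over all sequences $i=j_0<\cdots<j_s=j$. Moreover $\gamma(i,i+1)=1-t$, because $x$ is proper. Hence, for $i\leq m\leq j$,
\begin{align}\label{eq:super}
    (1-t)^{j-i}\leq Z(i,j)\leq1\qquad\text{and}\qquad Z(i,m)Z(m,j)\leq Z(i,j)\,.
\end{align}
Lowering all the levels inside a gap by one does not change the links between its sites, so
\begin{align}\label{eq:gap}
    \gamma(i,j)\leq t^{j-i-1}M(i+1,j-1)\,.
\end{align}
Similarly, the event that there is no site of the spine in $\{i+1,\ldots,n\}$ contributes $t^{n-i}W(i,n)$ to $W(i,n)$. Splitting the rest according to the first such site gives, for $i<n$,
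\begin{align}\label{eq:renewal}
    (1-t^{n-i})W(i,n)=\sum_{j=i+1}^n\gamma(i,j)W(j,n)\,.
\end{align}
Iterating~\eqref{eq:renewal} and using $\prod_{l\geq1}(1-t^l)>0$, we obtain the first of the two bounds
\begin{align}\label{eq:W and Z}
    W(i,n)\leq CZ(i,n)\qquad\text{and}\qquad Z(i,j)W(j,n)\leq W(i,n)\quad(i\leq j\leq n)\,.
\end{align}
The second one follows by restricting to $H_j=0$.

The next lemma says that long gaps remain exponentially unlikely, whatever the word.

\begin{lemma}\label{lem:gaps}
    There is a constant $C$, depending only on $t$, such that for every proper word and all $i\leq m\leq j$,
    \begin{align}
        (1-t)Z(i,j)\leq M(i,j)&\leq CZ(i,j)\,,\label{eq:M and Z}\\
        \gamma(i,j)&\leq Ct^{j-i}Z(i,m)Z(m,j)\qquad\text{if }i<j\,.\label{eq:long gap}
    \end{align}
\end{lemma}

\begin{proof}
    We use Gr\"onwall's lemma in the following form. If non-negative numbers satisfy $a_n\leq C(1+\sum_{d<n}c_da_d)$ and $\sum_dc_d<\infty$, then $(a_n)$ is bounded. Indeed, the bracket grows by a factor at most $1+Cc_n$ from $n$ to $n+1$.

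    The lower bound in~\eqref{eq:M and Z} follows by restricting to $H_i=H_j=0$. Let $a_n$ be the supremum of $M(1,n)/Z(1,n)$ over proper words $x_1\cdots x_n$, which is finite by~\eqref{eq:super}. Add a letter $x_0$ that appears nowhere else, so that $M(1,n)=W(0,n)$. By~\eqref{eq:W and Z} and~\eqref{eq:gap},
    \begin{align*}
        M(1,n)\leq C\sum_{j=1}^n\gamma(0,j)Z(j,n)\leq C\sum_{j=1}^nt^{j-1}M(1,j-1)Z(j,n)\,.
    \end{align*}
    For $j\geq2$, \eqref{eq:super} gives $M(1,j-1)Z(j,n)\leq a_{j-1}Z(1,n)/(1-t)$. Thus $a_n\leq C(1+\sum_{d=1}^{n-1}t^da_d)$, which proves~\eqref{eq:M and Z}.

    \medskip

    Now let $b_n<\infty$ be the supremum of $Z(i,j)/(Z(i,m)Z(m,j))$ over proper words and $i\leq m\leq j$ with $j-i=n$. If $i'<m<j'$ and $d=j'-i'-2$, then~\eqref{eq:gap}, \eqref{eq:M and Z}, and~\eqref{eq:super} give
    \begin{align}\label{eq:gap with b}
        \gamma(i',j')\leq Ct^dZ(i'+1,j'-1)\leq Ct^db_dZ(i',m)Z(m,j')\,.
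    \end{align}
    The site $m$ is either on the spine or inside a gap, so
    \begin{align*}
        Z(i,j)=Z(i,m)Z(m,j)+\sum_{i\leq i'<m<j'\leq j}Z(i,i')\gamma(i',j')Z(j',j)\,.
    \end{align*}
    At most $d+1$ pairs $(i',j')$ correspond to a given $d$. By~\eqref{eq:gap with b} and~\eqref{eq:super},
    \begin{align*}
        b_n\leq1+C\sum_{d=0}^{n-2}(d+1)t^db_d\,,
    \end{align*}
    so $(b_n)$ is bounded. Then~\eqref{eq:gap with b} proves~\eqref{eq:long gap} when $i<m<j$. If $m\in\{i,j\}$, the claim reads $\gamma(i,j)\leq Ct^{j-i}Z(i,j)$. This is clear for $j=i+1$, and otherwise follows from the case $m=i+1$ and~\eqref{eq:super}.
\end{proof}

\begin{cor}\label{cor:gluing}
    There is $\kappa>0$ such that $P(xy)\geq\kappa P(x)P(y)>0$ whenever $xy$ is a proper word on $[q]$.
\end{cor}

\begin{proof}
    We may assume that $m=|x|$ and $n=|y|$ are positive. For the word $xy$, \eqref{eq:super} gives $Z(1,m+n)\geq(1-t)Z(1,m)Z(m+1,m+n)>0$. Now apply~\eqref{eq:M and Z} and Lemma~\ref{lem:normalization}.
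\end{proof}

\subsection{Local limit given the colours}\label{sec:limit}

The terms of~\eqref{eq:renewal}, once normalized, are the transition probabilities of the rightmost path of a finite Mallows tree conditioned to fit $x$. We now show that they converge as $x$ grows to an infinite word. This is a conditioned version of the rooted limit in~\cite[Theorem~1.3]{Cor23}.

Given an infinite proper word $y_0y_1\cdots$, call $f:\{0,1,\ldots\}\to[0,\infty)$ \textit{harmonic} if
\begin{align*}
    f(i)=\sum_{j>i}\gamma(i,j)f(j)\qquad\text{for all }i\geq0\,.
\end{align*}
The next proof is the classical deduction of uniqueness from a boundary Harnack inequality, as in~\cite{Anc87}.

\begin{lemma}\label{lem:unique}
    There is at most one harmonic function with $f(0)=1$, and it is positive everywhere.
\end{lemma}

\begin{proof}
    Let $f$ be harmonic and $i\leq m$. Iterating the equation until the index is at least $m$ gives
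    \begin{align*}
        f(i)=Z(i,m)f(m)+\sum_{i\leq i'<m<j'}Z(i,i')\gamma(i',j')f(j')\,.
    \end{align*}
    In particular $Z(i,m)f(m)\leq f(i)$. Using this, \eqref{eq:long gap}, and~\eqref{eq:super}, the term of index $(i',j')$ is at most $Ct^{j'-i'}Z(i,m)f(m)$. Summing these bounds for $i=0$, we find a constant $C_1$ such that every harmonic function satisfies
    \begin{align}\label{eq:harnack}
        \frac{f(0)}{C_1Z(0,m)}\leq f(m)\leq\frac{f(0)}{Z(0,m)}\qquad\text{for all }m\geq0\,.
    \end{align}
    This proves positivity. Now let $f$ and $g$ be harmonic with $f(0)=g(0)=1$, and let $\delta=\inf_mf(m)/g(m)\leq1$. Then $f-\delta g$ is harmonic, and~\eqref{eq:harnack} gives $f-\delta g\geq(1-\delta)g/C_1$. By the definition of $\delta$, this forces $\delta=1$. Thus $f\geq g$, and $f=g$ by symmetry.
\end{proof}

\begin{prop}\label{prop:mixing}
    For any fixed words $u$ and $v$ on $[q]$,
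    \begin{align*}
        \lim_{n\to\infty}\ \max_{\substack{w\in[q]^n\\w\text{ proper}}}\left|\frac{P(uwv)}{P(w)}-\frac{P(uw)}{P(w)}\cdot\frac{P(wv)}{P(w)}\right|=0\,.
    \end{align*}
\end{prop}

\begin{proof}
    Let $x^s$ be proper words of lengths $n_s\to\infty$ which converge letter by letter to an infinite word $y=y_1y_2\cdots$. Add the letter $0$ at position $0$ to all these words. For the word $x^s$, set
    \begin{align*}
        f_s(i):=\frac{W(i,n_s)}{W(0,n_s)}=\frac{W(i,n_s)}{M(x^s)}\,.
    \end{align*}
    By~\eqref{eq:W and Z}, \eqref{eq:super}, and~\eqref{eq:long gap}, we have $f_s(i)\leq(1-t)^{-i}$ and $\gamma(i,j)f_s(j)\leq Ct^{j-i}f_s(i)$. For fixed $i<j$, the weight $\gamma(i,j)$ of $x^s$ is eventually that of $y$. Dominated convergence in~\eqref{eq:renewal} therefore shows that every pointwise limit point of $(f_s)$ is harmonic for $0y$. By Lemma~\ref{lem:unique}, $f_s$ converges to a positive function $f^y$ which depends only on $y$.

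    Suppose also that the words $ux^s$ are proper. The value of $W$ between the first and last letters of $x^s$ is not affected by adding $u$. Hence, by Lemma~\ref{lem:normalization},
    \begin{align}\label{eq:ratio}
        \frac{P(ux^s)}{P(x^s)}=\beta^{|u|}\frac{\phi(n_s+|u|)}{\phi(n_s)}\cdot\frac{M(ux^s)}{M(x^s)}\longrightarrow\beta^{|u|}\frac{f^y(1)}{f^{uy}(|u|+1)}\,.
    \end{align}

    \medskip

    If the proposition fails, there are proper words $w^s$ with $|w^s|\to\infty$ along which the difference stays away from $0$. Both of its terms vanish unless $uw^sv$ is proper, so we may assume that it is. Passing to a subsequence, we may also assume that $w^s$ converges to an infinite word $y$. The difference equals
    \begin{align*}
        \frac{P(w^sv)}{P(w^s)}\left(\frac{P(uw^sv)}{P(w^sv)}-\frac{P(uw^s)}{P(w^s)}\right)\,.
    \end{align*}
    The first factor is at most $1$. The second tends to $0$ by~\eqref{eq:ratio}, since $w^sv$ and $w^s$ both converge to $y$. This is a contradiction.
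\end{proof}

\subsection{Transfer operators}\label{sec:transfer}

Hilbert space representations of finitely dependent processes were studied by de Valk~\cite{dV93}. We need one whose singular values decay. It comes from the levels: each new level multiplies the number of configurations to remember by a constant, while a site of level $m$ has weight $t^m$. Given operators $(A_a)_{a\in[q]}$ and a word $x=x_1\cdots x_n$, write $A_x=A_{x_1}\cdots A_{x_n}$.

\begin{prop}\label{prop:operators}
    There exist a Hilbert space $\cH$, vectors $\lv,\rv\in\cH$, an integer $p$, and operators $(A_a)_{a\in[q]}$ of class $p$, such that:
    \begin{enumerate}
        \item $P(x)=\ip{\lv}{A_x\rv}$ for every word $x$;
        \item each of the families $(A_v\rv)_v$ and $(A_u^*\lv)_u$ spans a dense subspace of $\cH$;
        \item $A_x=0$ if $x$ is not proper, and $\sum_{y\in[q]^n}A_y=\rk{\rv}{\lv}$ for all $n\geq k$.
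    \end{enumerate}
\end{prop}

\begin{proof}
    We read the levels and letters from left to right. After $n$ steps, call a site $i\leq n$ \textit{visible} if $H_l\geq H_i$ for all $i<l\leq n$. The levels of the visible sites are non-decreasing. If $i<n$ is visible, then $\min_{i<l\leq n}H_l$ is the level of the next visible site. Suppose that $H_{n+1}=m$. By~\eqref{eq:link}, the site $n+1$ is then linked exactly to the visible sites of level greater than $m$, and to the last visible site of level at most $m$ if there is one. After this step, the visible sites are $n+1$ and the previously visible sites of level at most $m$.

    It is therefore enough to remember a \textit{state} $s=(s_0,s_1,\ldots)$. Here $s_l=\bot$ if no visible site has level $l$. Otherwise $s_l=(S,a)$, where $S$ is the set of letters of the visible sites of level $l$ and $a\in S$ is the last of them. Each entry takes at most $J:=q2^q$ values. Let $\Sigma$ be the set of all such sequences with finitely many entries different from $\bot$, and let $o=(\bot,\bot,\ldots)$ be the initial state.

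    Reading a site of level $m$ and letter $a$ turns $s$ into a state $s^{m,a}$. The entries below $m$ are unchanged, the entry $m$ is updated with $a$, and the entries above $m$ become $\bot$. Let $\chi(s,m,a)$ be $1$ if none of the new links joins two equal letters, and $0$ otherwise. By the first paragraph, this is a function of $(s,m,a)$.

    \medskip

    Give $\Sigma$ the weights $\mu(s)=\prod_{l:s_l\neq\bot}t^l$. Their sum is at most $C_2:=\prod_{l\geq0}(1+Jt^l)<\infty$. On $\ell^2(\Sigma,\mu)$, define
    \begin{align*}
        (B_{m,a}f)(s):=(1-t)t^m\chi(s,m,a)f(s^{m,a})\,.
    \end{align*}
    There are at most $J^{m+1}$ states of the form $s^{m,a}$, so $B_{m,a}$ has rank at most $J^{m+1}$. If $s^{m,a}=s'$, then $s$ agrees with $s'$ below $m$, and $\mu(s)=t^{-m}\mu(s')\prod_{l\geq m:s_l\neq\bot}t^l$. The total weight of these states $s$ is thus at most $C_2t^{-m}\mu(s')$. It follows that $\|B_{m,a}\|^2\leq C_2t^m$, and so
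    \begin{align*}
        \|B_{m,a}\|_p\leq C_2^{1/2}J^{(m+1)/p}t^{m/2}\,.
    \end{align*}
    Choose $p$ such that $J^{1/p}t^{1/2}<1$. Then $B_a:=\sum_{m\geq0}B_{m,a}$ is of class $p$. Expanding a product as a sum over the levels, and using $\mu(o)=1$, we find
    \begin{align*}
        M(x)=(B_{x_1}\cdots B_{x_n}\mathbf{1})(o)=\ip{\mathbf{1}_{\{o\}}}{B_{x_1}\cdots B_{x_n}\mathbf{1}}\,.
    \end{align*}

    Next, $\phi(n)=\expec[t^{nG}]$, where $G=G_1+\cdots+G_k$ is a sum of independent variables with $\prob(G_j=m)=(1-t^j)t^{jm}$. So $\phi(n)=\ip{\mathbf{1}}{D^n\mathbf{1}}$, where $(Df)(m)=t^mf(m)$ acts on the $L^2$ space of the law of $G$. The operator $D$ is of trace class. By Lemma~\ref{lem:normalization}, the operators $A_a=\beta B_a\otimes D$ are of class $p$ and satisfy (1), with $\lv=\mathbf{1}_{\{o\}}\otimes\mathbf{1}$ and $\rv=\mathbf{1}\otimes\mathbf{1}$.

    \medskip

    Property (2) is obtained by the usual reduction to a minimal realization. First restrict the operators to the closed span of $(A_v\rv)_v$, and replace $\lv$ by its projection on this space. Inside it, let $\cH$ be the closed span of $(A_u^*\lv)_u$ and let $Q$ be the orthogonal projection on $\cH$. Since $\cH$ is invariant under the adjoints, we have $QA_a=QA_aQ$. Replace $A_a$ by $QA_a|_{\cH}$ and $\rv$ by $Q\rv$. This leaves $A_u^*\lv$ unchanged and replaces $A_v\rv$ by $QA_v\rv$. Thus (1) and (2) hold, and the operators are still of class $p$.

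    By (2), a bounded operator $B$ vanishes as soon as $\ip{\lv}{A_uBA_v\rv}=0$ for all words $u$ and $v$. Property (3) therefore follows from~\eqref{eq:dependence} and the fact that $P$ vanishes on words which are not proper.
\end{proof}

\subsection{Tile representation of Mallows colourings}\label{sec:tiles}

We fix the operators of Proposition~\ref{prop:operators}. For a proper word $w$, let
\begin{align*}
    \rv_w:=\frac{A_w\rv}{P(w)}\,,\qquad\lv_w:=\frac{A_w^*\lv}{P(w)}\,,\qquad E_w:=\frac{A_w}{P(w)}-\rk{\rv_w}{\lv_w}\,.
\end{align*}
For the empty word, the first two are $\rv$ and $\lv$. The next two lemmas use compactness to turn Corollary~\ref{cor:gluing} and Proposition~\ref{prop:mixing} into estimates on norms.

\begin{lemma}\label{lem:norm}
    There is $\Lambda<\infty$ such that $\|A_w\|\leq\Lambda P(w)$, $\|\rv_w\|\leq\Lambda$, and $\|\lv_w\|\leq\Lambda$ for all proper words $w$.
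\end{lemma}

\begin{proof}
    It suffices to prove the first bound. Let $\Pi_n$ and $\Pi'_n$ be the orthogonal projections on the spans of $(A_v\rv)_{|v|\leq n}$ and $(A_u^*\lv)_{|u|\leq n}$. Both converge strongly to the identity $I$. Since the operators are compact, $\|A_a(I-\Pi'_n)\|$ and $\|(I-\Pi_n)A_b\|$ tend to $0$ for all $a,b\in[q]$. Write
    \begin{align*}
        A_{awb}=A_a\Pi'_nA_w\Pi_nA_b+A_a(I-\Pi'_n)A_wA_b+A_a\Pi'_nA_w(I-\Pi_n)A_b\,.
    \end{align*}
    Let $\delta=(\kappa/q)^2$. Fix $n$ so that, for all $a$, $b$, and $w$, the last two terms have total norm at most $\delta\|A_w\|/2$. The two spans have finite dimension, so~\eqref{eq:dependence} gives
    \begin{align*}
        \|\Pi'_nA_w\Pi_n\|\leq C\max_{|u|,|v|\leq n}|\ip{A_u^*\lv}{A_wA_v\rv}|=C\max_{|u|,|v|\leq n}P(uwv)\leq CP(w)\,.
    \end{align*}
    If $awb$ is proper, then $P(awb)\geq\delta P(w)$ by Corollary~\ref{cor:gluing}, as each letter has probability $1/q$. Therefore
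    \begin{align*}
        \frac{\|A_{awb}\|}{P(awb)}\leq\frac{1}{2}\cdot\frac{\|A_w\|}{P(w)}+C\,,
    \end{align*}
    and the bound follows by induction on the length.
\end{proof}

\begin{lemma}\label{lem:rank one}
    The maximum of $\|E_w\|_1$ over proper words of length $n$ tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
    Write a proper word of length at least $2p$ as $w=xyz$ with $|x|=|z|=p$. Then $A_w/P(w)=A_xBA_z$ with $B=A_y/P(w)$. By Lemma~\ref{lem:norm} and Corollary~\ref{cor:gluing}, $\|B\|\leq C$.

    There are finitely many choices for $A_x$ and $A_z$, and they are of trace class. Approximating them in $\|\cdot\|_1$ by operators of finite rank shows that the operators $A_w/P(w)$ form a relatively compact set for $\|\cdot\|_1$. So do the operators $E_w$, which are their images under the continuous map $T\mapsto T-T\rk{\rv}{\lv}T$.

    Let $E$ be the limit in $\|\cdot\|_1$ of a sequence $E_{w^s}$ with $|w^s|\to\infty$. The difference in Proposition~\ref{prop:mixing} is $\ip{\lv}{A_uE_wA_v\rv}$, so $\ip{\lv}{A_uEA_v\rv}=0$ for all $u$ and $v$. Thus $E=0$, which proves the lemma.
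\end{proof}

We now absorb the error $E_w$ into the rank one term by means of a random sign. The idea is analogous to the proof that quantum states close to the maximally mixed one are separable~\cite{ZHSL98}.

\begin{prop}\label{prop:tiles}
    There exist an integer $L$, a countable set $\cT$, and, for each $\tau\in\cT$, a word $\word(\tau)\in[q]^L$, a number $\nu(\tau)>0$, and vectors $f_\tau,g_\tau\in\cH$, such that:
    \begin{enumerate}
        \item $A_x=\sum_{\tau:\word(\tau)=x}\nu(\tau)\rk{f_\tau}{g_\tau}$ for all $x\in[q]^L$, with absolute convergence in norm;
        \item $\ip{\lv}{f_\tau}=\ip{g_\tau}{\rv}=1$ for all $\tau$;
        \item $\ip{g_\tau}{A_uf_{\tau'}}\geq0$ for all $\tau,\tau'$ and all words $u$.
    \end{enumerate}
\end{prop}

\begin{proof}
    Fix $\epsilon\in(0,1)$ with $\epsilon\Lambda(2\Lambda+1)<\kappa^2$. Suppose that $wyw'$ is proper, where $w$ or $w'$ may be empty, and let $\|g-\lv_w\|\leq\epsilon$ and $\|f-\rv_{w'}\|\leq\epsilon$. By Lemma~\ref{lem:norm} and Corollary~\ref{cor:gluing},
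    \begin{align}\label{eq:positive}
        \ip{g}{A_yf}\geq\frac{P(wyw')}{P(w)P(w')}-\epsilon(2\Lambda+1)\|A_y\|\geq\big(\kappa^2-\epsilon\Lambda(2\Lambda+1)\big)P(y)>0\,.
    \end{align}

    By Lemma~\ref{lem:rank one}, we can choose $L\geq3$ such that $\|E_w\|_1\leq\epsilon^2$ for all proper words $w$ of length $L-2$. Fix such a word. The singular value decomposition gives $E_w=\sum_j\pi_j\rk{e_j}{e'_j}$, where the $\pi_j$ are positive with sum $1$, and $\|e_j\|,\|e_j'\|\leq\epsilon$. (If $E_w=0$, take a single term with zero vectors.) For $\eta=\pm1$, set
    \begin{align*}
        f_{w,j,\eta}:=\rv_w+\eta e_j\qquad\text{and}\qquad g_{w,j,\eta}:=\lv_w+\eta e'_j\,.
    \end{align*}
    The cross terms cancel when we sum over $\eta$, so
    \begin{align}\label{eq:signs}
        A_w=P(w)\sum_{j,\eta}\frac{\pi_j}{2}\rk{f_{w,j,\eta}}{g_{w,j,\eta}}\,.
    \end{align}

    \medskip

    A tile is a tuple $\tau=(a,w,b,j,\eta)$, where $w,j,\eta$ are as above and $a,b$ are letters such that $\word(\tau):=awb$ is proper. By~\eqref{eq:positive}, the numbers $\alpha_\tau=\ip{\lv}{A_af_{w,j,\eta}}$ and $\alpha'_\tau=\ip{g_{w,j,\eta}}{A_b\rv}$ are positive. Define
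    \begin{align*}
        f_\tau:=\frac{A_af_{w,j,\eta}}{\alpha_\tau}\,,\qquad g_\tau:=\frac{A_b^*g_{w,j,\eta}}{\alpha'_\tau}\,,\qquad\nu(\tau):=\frac{\pi_j}{2}P(w)\alpha_\tau\alpha'_\tau\,.
    \end{align*}
    Then (2) holds. For a proper word $x=awb$, (1) follows by multiplying~\eqref{eq:signs} by $A_a$ on the left and $A_b$ on the right. For other words, both sides of (1) vanish.

    Finally, let $\tau'=(a',w',b',j',\eta')$ and $y=bua'$. Then $\ip{g_\tau}{A_uf_{\tau'}}$ is a positive multiple of $\ip{g_{w,j,\eta}}{A_yf_{w',j',\eta'}}$. If $y$ is not proper, then $A_y=0$. If it is, then $wyw'$ is proper, because $wb$ and $a'w'$ are, and~\eqref{eq:positive} applies. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
    Take the tiles of Proposition~\ref{prop:tiles}. By its parts (1) and (2),
    \begin{align*}
        \sum_{\tau\in\cT}\nu(\tau)=\sum_{x\in[q]^L}\ip{\lv}{A_x\rv}=1\,.
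    \end{align*}
    For $n\geq k$ and $u\in[q]^n$, let $K_n(\tau,\tau';u):=\ip{g_\tau}{A_uf_{\tau'}}\geq0$. This is a probability measure, since Proposition~\ref{prop:operators}(3) gives
    \begin{align*}
        \sum_{u\in[q]^n}K_n(\tau,\tau';u)=\ip{g_\tau}{\rv}\ip{\lv}{f_{\tau'}}=1\,.
    \end{align*}

    Fix $i<m$, and write a word on the sites $d_i,\ldots,d_m+L-1$ as $x=x^iu^ix^{i+1}\cdots u^{m-1}x^m$, with $|x^j|=L$ and $|u^j|=n_j$. The construction produces this word with probability
    \begin{align*}
        \sum_{\substack{\tau_i,\ldots,\tau_m\\\word(\tau_j)=x^j}}\ \prod_{j=i}^m\nu(\tau_j)\prod_{j=i}^{m-1}\ip{g_{\tau_j}}{A_{u^j}f_{\tau_{j+1}}}\,.
    \end{align*}
    Multiply each term by $\ip{\lv}{f_{\tau_i}}\ip{g_{\tau_m}}{\rv}=1$, and sum over the tiles using Proposition~\ref{prop:tiles}(1). The result is $\ip{\lv}{A_x\rv}=P(x)$. Every finite set of sites lies in an interval of this form, so the output is the Mallows colouring.
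\end{proof}

\subsection{Optimal coding of Mallows colourings}\label{sec:coding}

It remains to choose the positions of the tiles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $N=L+k$. By Theorem~\ref{thm:hsw}(1) and Lemma~\ref{lem:range}, some colouring $Y$ of $\bZ$ of range $N$ has a coding with tower tails. Go through its finitely many colours in a fixed order. At each step, select all sites of the current colour which have no previously selected site at distance less than $N$. The selected set $S$ is the image of $Y$ under a block map. Its points are at distance at least $N$ from each other, and every site is at distance less than $N$ from $S$. So consecutive points of $S$ are at distance less than $2N$.

    Give each site $i$ two further uniform variables $V_i$ and $V'_i$, independent of everything else. Use $V_i$ to draw a tile $\tau_i$ from $\nu$. For consecutive points $d<d'$ of $S$, write $\word(\tau_d)$ starting at $d$, and use $V'_d$ to fill the remaining sites before $d'$ according to $K_{d'-d-L}(\tau_d,\tau_{d'};\cdot)$.

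    By Theorem~\ref{thm:tiles}, conditionally on $S$, the output is the Mallows colouring. The rule commutes with translations, and the output at $0$ depends only on $(S,V,V')$ within distance $2N$ of $0$. It is therefore a block map applied to $(Y,V,V')$, and the resulting coding has tower tails.
\end{proof}

\section{The other types of constraints}\label{sec:other}

We now insert the coding of the $(1,5)$-Mallows colouring into known reductions to the line.

\subsection{Colourings of bounded degree graphs}

Splitting a graph at random into paths, and colouring each path, is the approach of Tim\'ar~\cite{Tim24} and of Akbari et al.~\cite{Akb24}. We check that a version of it preserves tower tails.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
    Give the vertices iid uniform labels $(\xi_v)$. Orient each edge towards the larger label, and let each vertex number its neighbours by increasing label. An edge from $u$ to $v$ has \textit{type} $(i,j)\in[\Delta]^2$ if $v$ is the $i$-th neighbour of $u$ and $u$ is the $j$-th neighbour of $v$. Within one type, all in-degrees and out-degrees are at most $1$ and there is no directed cycle. So each type partitions the vertices into directed paths, some of which may be single vertices.

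    For each type, give every vertex $v$ an independent copy $(U_{v,n})_{n\in\bZ}$ of the iid input of the coding in Theorem~\ref{thm:main}, with $(k,q)=(1,5)$. Along a path, list the variables $U_{v,0}$. If the path has a first vertex, extend the list to the left with the variables of negative index of that vertex. If it has a last vertex, extend the list to the right with those of positive index. Now apply the coding. Given $\xi$, the paths of all types receive independent Mallows colourings. Colour each vertex with the vector of its $\Delta^2$ colours. This colouring is proper and commutes with automorphisms.

    If the $\Delta^2$ coding radii at $v$ are all at most $r$, then the colour of $v$ is determined within distance $r+2$. By a union bound, this fails with probability at most $\Delta^2/\tower(cr)$, which gives tower tails.

    \medskip

    Let $S$ be a set of vertices, and restrict all the paths to $S$. Given $\xi$, the resulting pieces carry independent words of law $P$, by $1$-dependence. The conditional law of the colouring on $S$ thus depends only on the labels within distance $1$ of $S$. If $S$ and $S'$ are at distance more than $2$, then their colourings are conditionally independent, and the two conditional laws depend on disjoint sets of labels. So the colouring is $2$-dependent.

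    Finally, go through the $5^{\Delta^2}$ colours in order. Give each vertex of the current colour the least element of $[\Delta+1]$ not yet given to one of its neighbours. This is a block map of radius at most $5^{\Delta^2}$, so it preserves finite dependence and tower tails.
\end{proof}

\subsection{Lattices and shifts of finite type}

Here the reductions are those of~\cite{HL16,HSW17}.

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
    Apply Lemma~\ref{lem:range} to the $(1,5)$-Mallows colouring, using Theorem~\ref{thm:main}. For all $d$ and $m$, we obtain an $m$-dependent colouring of $\bZ^d$ of range $m$, coded with tower tails. For $m=1$ it has $5^d$ colours, which proves (1). For (2) and (3), take $m$ as in Theorem~\ref{thm:hsw}(3) and apply the corresponding block map.
\end{proof}

\section{Discussions}

We close with an algorithmic reading of Theorem~\ref{thm:tiles} and the cases that our method does not reach.

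\subsection{Distributed sampling}

Consider a directed path of $n$ processors with distinct identifiers of size polynomial in $n$. A maximal set of processors at mutual distance at least $L+k$ can be computed deterministically in $O(\log^*n)$ rounds of communication~\cite{CV86,Lin92}. The two end processors can extend this set beyond the path and draw the missing tiles. Theorem~\ref{thm:tiles} then gives an exact sample of the Mallows colouring after a bounded number of further rounds, and the law of this sample does not depend on the identifiers. Finding any proper $q$-colouring already takes order $\log^*n$ rounds, even with randomness~\cite{Lin92,Nao91}. So requiring exact finite dependence costs at most a constant factor.

\subsection{Open problems}

No stationary $1$-dependent $3$-colouring exists~\cite{HSW17}. Theorem~\ref{thm:main} thus covers every pair $(k,q)$ for which a stationary $k$-dependent $q$-colouring exists, except $(1,4)$ and $(2,3)$. We prove nothing about these two pairs. The corresponding colourings of~\cite{HL16} have $t=1$, so there is no spine. Corollary~\ref{cor:gluing} also fails for them, since an alternating word of length $n$ then has $M(x)=2^{n-1}/n!$. It would be interesting to know whether they still have a tile representation.

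Our compactness arguments give no explicit value for $L$, and one may ask how little separation between the cuts is really needed. Theorem~\ref{thm:tiles} yields a randomized rule of bounded range that turns any colouring of range $L+k$ into the Mallows colouring. We do not know whether a colouring of range $1$ is enough. This is related to~\cite[Problem~4]{FLS26}, which asks about such reductions between different $1$-dependent colourings.

\end{document}
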